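\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\title{$\sigma_k$-Yamabe measure and convergence in capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 53C18, 31C45, 28A33}
\keywords{$\sigma_k$-Yamabe problem, Hessian measure, Hessian capacity}

\begin{document}

\begin{abstract}
We determine when $\sigma_k$-Yamabe measures converge weakly, on any Riemannian manifold and for the optimal range of weights. For $k>\frac n2$, convergence in measure of the conformal factors is enough. For $k\le\frac n2$ it is not, contrary to a theorem stated by Ma and Wu. In that range the measure is upper semicontinuous, and it converges if and only if the conformal factors converge in capacity. Adding explicit gradient terms restores weak continuity, with a H\"older rate, up to and including the critical weight.
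\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected smooth Riemannian manifold without boundary, of dimension $n\ge3$, with Schouten tensor
\[
P=\frac1{n-2}\Big(Ric-\frac{R_g}{2(n-1)}g\Big).
\]
We assume neither completeness nor local conformal flatness. We use $g$ to identify symmetric $2$-tensors with endomorphisms, and its volume $dV$ to identify densities with measures. For $u>0$, the Schouten endomorphism of $u^{-2}g$ is
\[
A(u)=u\nabla^2u-\tfrac12|\nabla u|^2g+u^2P .
\]
Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues, and let $T_j(A)=\partial\sigma_{j+1}/\partial A$ be the Newton tensor. For $1\le k\le n$ put
\[
S_k(u)=\sigma_k(A(u)),\qquad \Gamma_k=\{A:\sigma_j(A)\ge0,\ 1\le j\le k\}.
\]
The equation $S_1(u)=\mathrm{const}$ is the Yamabe equation. For $k\ge2$ see Viaclovsky \cite{V}, Chang--Gursky--Yang \cite{CGY}, Guan--Wang \cite{GW}, Li--Li \cite{LL} and Gursky--Viaclovsky \cite{GV}. We work with the classes
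\begin{align*}
\tilde\Phi^k(M)&=\{u\in C^2(M):u>0,\ A(u)\in\Gamma_k\},\\
\Phi^k(M)&=\{\text{nonzero limits in $L^1_{loc}(M)$ of sequences in }\tilde\Phi^k(M)\},
\end{align*}
and call the members of $\tilde\Phi^k(M)$ \emph{admissible}. Functions in $\Phi^k(M)$ are positive almost everywhere by Lemma \ref{harnack}. They may have zeros, as $|x|^2$ does on $\mathbb R^n$.

Trudinger--Wang \cite{TW1,TW2} proved that the Hessian measure of a $k$-convex function is weakly continuous under convergence in measure. Curvature operators were treated by Dai--Trudinger--Wang \cite{DTW} and Dai--Wang--Zhou \cite{DWZ}. For $S_k$, Li--Nguyen \cite[Proposition 5.10]{LN} used a divergence structure to obtain a compensated compactness result in their study of blow-up and Green's functions. The closest work is that of Ma--Wu \cite{MW}. On Euclidean domains, their Theorem 1.1 states that $S_k$ extends to a measure on $\Phi^k$ which is weakly continuous under convergence in measure. Their last corollary states the same for $u^\alpha S_k(u)$ with $\alpha>1-2k$.

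For $k>\frac n2$ we extend this theorem to all manifolds and to the optimal range of $\alpha$. For $k\le\frac n2$ we show that it is false as stated, and we replace it by a necessary and sufficient condition. The condition uses a Riemannian form of the Hessian capacity of \cite{TW3}. For an open set $U\Subset M$ and a measurable set $E\subset U$, let
\begin{gather*}
W_v=\nabla^2v+g,\qquad \K(U)=\{v\in C^2(U):|v|\le1,\ W_v\in\Gamma_k\},\\
\capa(E,U)=\sup_{v\in\K(U)}\int_E\sigma_k(W_v).
\end{gather*}
We say that $u_m\to u$ \emph{in capacity} if $\capa(K\cap\{|u_m-u|>\delta\},U)\to0$ for all $\delta>0$, all $U\Subset M$ and all compact $K\subset U$. Taking $v=0$ shows that this implies local convergence in measure. The critical weight is
\[
\alpha_*=-\frac{n+2k}2 .
\]

\begin{theorem}\label{main}
Let $1\le k\le n$ and $\alpha>\alpha_*$. There is a unique way to assign to each $u\in\Phi^k(M)$ a nonnegative Radon measure $\mu_k^\alpha[u]$, equal to $u^\alpha S_k(u)\,dV$ for admissible $u$, so that the following holds whenever $u_m,u\in\Phi^k(M)$ and $u_m\to u$ locally in measure.
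\begin{itemize}
\item If $k>\frac n2$, then $\mu_k^\alpha[u_m]\to\mu_k^\alpha[u]$ weakly.
\item If $k\le\frac n2$, then
\begin{equation}\label{usc}
\limsup_{m\to\infty}\int\eta\,d\mu_k^\alpha[u_m]\le\int\eta\,d\mu_k^\alpha[u]\qquad\text{for all }0\le\eta\in C_c(M).
\end{equation}
Moreover, $\mu_k^\alpha[u_m]\to\mu_k^\alpha[u]$ weakly if and only if $u_m\to u$ in capacity.
\end{itemize}
\end{theorem}

The loss of mass allowed by \eqref{usc} occurs at every admissible function that has mass to lose.

\begin{theorem}\label{counter}
Let $k\le\frac n2$, let $u$ be admissible with $S_k(u)\not\equiv0$, and let $0<\ep_0<1$. There are admissible functions $u_m$, equal to $u$ outside a fixed ball, such that $(1-\ep_0)u\le u_m\le u$ and $\|u_m-u\|_{L^1}\to0$, but $u_m^\alpha S_k(u_m)$ does not converge weakly to $u^\alpha S_k(u)$ for any $\alpha>\alpha_*$.
\end{theorem}

With $u=1+|x|^2$ and $\alpha=0$, this contradicts \cite[Theorem 1.1]{MW} for every $k\le\frac n2$. The argument in \cite[Section 6]{MW} needs the integrals of $|\nabla u|^{2l}S_{k-l}(u)$ over sets of small Lebesgue measure to be uniformly small. These densities are bounded in $L^1_{loc}$, but they are not equi-integrable.

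Our main tool is a corrected operator which is always continuous. Put $a_0=1$ and $a_l=\frac{n-k+l}{2(k+l)}a_{l-1}$, and define
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_k^\alpha(u)&=u^\alpha\Big[kS_k(u)+\sum_{l=1}^kc_l|\nabla u|^{2l-2}T_{k-l}(A(u))(\nabla u,\nabla u)\Big],\\
c_l&=a_{l-1}\Big(\alpha-\alpha_*+\frac{(n-2k)(k-l)}{2(k+l)}\Big).
\end{aligned}
\end{equation}

\begin{theorem}\label{holder}
Let $1\le k\le n$ and $\alpha\ge\alpha_*$. Then $\Psi_k^\alpha$ extends to a map from $\Phi^k(M)$ to distributions with the following property. Let $K\subset U\Subset M$ with $K$ compact and $U$ open, and let $u,v\in\Phi^k(M)$ satisfy $\int_Uu,\int_Uv\in[\Lambda^{-1},\Lambda]$. Then for smooth $\eta$ supported in $K$,
\begin{equation}\label{rate}
|\langle\Psi_k^\alpha(u)-\Psi_k^\alpha(v),\eta\rangle|\le C\|\eta\|_{C^3}\|u-v\|_{L^1(U)}^\gamma ,
\end{equation}
where $\gamma=\gamma(n,k,\alpha)>0$ and $C=C(M,g,k,\alpha,K,U,\Lambda)$. If $k\le\frac n2$, then $\Psi_k^\alpha(u)$ is a nonnegative Radon measure, and it is weakly continuous under local convergence in measure.
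\end{theorem}

These results settle the continuity question for every weight.

\begin{corollary}\label{class}
Let $\Omega\subset\mathbb R^n$ be a domain and $\alpha\in\mathbb R$. The map $u\mapsto u^\alpha S_k(u)$ has a Radon measure valued extension to $\Phi^k(\Omega)$ which is weakly continuous under local convergence in measure if and only if
\[
k>\tfrac n2\ \text{ and }\ \alpha>\alpha_*,\qquad\text{or}\qquad k\in\{1,\tfrac n2\}\ \text{ and }\ \alpha=\alpha_* .
\]
The ``if'' part holds on every $(M,g)$.
\end{corollary}

The weight $\alpha=-n$ gives the $\sigma_k$-curvature of $u^{-2}g$ times its own volume element. This geometric measure is therefore weakly continuous on all manifolds exactly when $k\ge\frac n2$.

Several ideas come from earlier work. The flat case of Lemma \ref{divlemma} is the computation in \cite[Lemma 3.1]{MW}, which follows Gonz\'alez \cite{Go}; related identities appear in \cite{H,LN}. The idea of passing from $S_k$ to a combination in divergence form is also taken from \cite{MW}. Our combination is different, and is chosen so that each added term is lower semicontinuous. Comparing two functions along the segment joining them follows \cite{TW2}. The role of capacity is modelled on the complex Monge--Amp\`ere theory of Bedford--Taylor \cite{BT} and Xing \cite{X1,X2}. The example in Theorem \ref{counter} is a nonlinear version of the construction of Cioranescu--Murat \cite{CM}.

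The paper is organized as follows. Section 2 collects pointwise facts and a Harnack estimate. Section 3 contains the divergence structure and the integral estimates. In Section 4 we show that all terms of order less than $2k$ are continuous, and prove Theorem \ref{holder}. In Section 5 we construct approximations in capacity and study the terms of order $2k$. Theorem \ref{main} is proved in Section 6, and Theorem \ref{counter} and Corollary \ref{class} in Section 7.

\section{Properties of the $\sigma_k$-Yamabe operator}

We use the standard identities
\[
T_j(W):W=(j+1)\sigma_{j+1},\qquad \tr T_j=(n-j)\sigma_j,\qquad T_{j+1}=\sigma_{j+1}g-T_jW .
\]
By G\aa rding \cite{Ga}, $\Gamma_k$ is a convex cone containing the nonnegative matrices, and the polarizations $\sigma_j(W_1,\dots,W_j)$, $j\le k$, are nonnegative on it. So the polarizations of $T_j$, $j\le k-1$, are nonnegative definite on $\Gamma_k$. In particular, on $\Gamma_k$ these $\sigma_j$ and $T_j$ do not decrease when an element of $\Gamma_k$ is added to the argument. The next lemma is of a known type; compare \cite[Section 4]{TW2}.

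\begin{lemma}\label{alg}
Let $W\in\Gamma_k$ and $0\le j\le k-1$. Then
\begin{equation}\label{Tbound}
0\le T_j(W)\le\frac{k(n-j)}{n(k-j)}\sigma_j(W)\,g,
\end{equation}
and every $j\times j$ minor of $W$ is at most $C(n)\sigma_j(W)$ in absolute value.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{alg}]
We may assume that $j\ge1$ and that $W$ is interior to $\Gamma_k$. Fix an eigenvalue $\lambda_i$ and let $\sigma_q'$ denote the symmetric functions of the others. Then $\sigma_q'$ is the $i$-th eigenvalue of $T_q$, and it is positive for $q\le k-1$. From $\sigma_k=\sigma_k'+\lambda_i\sigma_{k-1}'\ge0$ and Newton's inequalities,
\[
-\lambda_i\le\frac{\sigma_k'}{\sigma_{k-1}'}\le\frac{(n-k)j}{k(n-j)}\frac{\sigma_j'}{\sigma_{j-1}'} .
\]
Inserting this in $\sigma_j=\sigma_j'+\lambda_i\sigma_{j-1}'$ gives \eqref{Tbound}. It follows that $|\lambda_i|\sigma_{j-1}'=|\sigma_j-\sigma_j'|\le C\sigma_j$. The other eigenvalues lie in $\Gamma_{k-1}\subset\mathbb R^{n-1}$, so induction gives $|\lambda_{i_1}\cdots\lambda_{i_j}|\le C\sigma_j$ for distinct indices. These products are the eigenvalues of the matrix of $j\times j$ minors.
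\end{proof}

We have
\begin{equation}\label{linear}
u^{-1}A(u)=\nabla^2u+uP-\frac{|\nabla u|^2}{2u}g,
\end{equation}
and $|p|^2/t$ is convex in $(p,t)$ for $t>0$. Hence $\tilde\Phi^k(M)$ is a convex cone, as observed by Li--Nguyen--Wang; see \cite[Lemma 2.1]{MW}. Also, a positive $C^2$ function in $\Phi^k(M)$ is admissible. To see this, pair \eqref{linear} with a smooth compactly supported tensor $Z$ with values in the dual cone, and use the lower semicontinuity of $\int\tr Z\,|\nabla\sqrt u|^2$.

\begin{lemma}\label{harnack}
Let $U\Subset M$ be open and nonempty, let $K\subset M$ be compact, and let $0<p<\frac n2$. For $u\in\Phi^k(M)$ we have $\bar u:=\int_Uu>0$ and
\[
\|u\|_{L^\infty(K)}\le C\bar u,\qquad\|u^{-1}\|_{L^p(K)}\le C/\bar u,
\]
with $C$ independent of $u$. In $\Phi^k(M)$, local convergence in measure is equivalent to convergence in $L^1_{loc}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{harnack}]
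We may assume $U\subset K$. If $u$ is admissible, then $V=u^{-(n-2)/2}$ satisfies
\[
-\Delta V+\tfrac{n-2}2(\tr P)V=\tfrac{n-2}2u^{-\frac{n+2}2}S_1(u)\ge0 .
\]
The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, gives $\|V\|_{L^q(K)}\le C\inf_KV$ for $q<\frac n{n-2}$. Thus $\sup_Ku\cdot\|u^{-1}\|_{L^p(K)}\le C$. The first factor is at least $c\bar u$, and the second is at least $c/\bar u$ by Jensen's inequality. This proves both bounds for admissible $u$. They pass to $\Phi^k(M)$ by Fatou's lemma, and the first one shows that $\bar u>0$.

Let $u_m\to u$ locally in measure. If $\bar u_m\to\infty$ along a subsequence, then $u_m^{-1}\to0$ in $L^p(K)$, which is impossible since $u$ is finite almost everywhere. So the $u_m$ are locally uniformly bounded, and they converge in $L^1_{loc}$.
\end{proof}

For admissible $u$ we write
\[
w=\log u,\qquad B=u^{-2}A(u)=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g+P .
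\]
For $0\le d\le2k$, admissible $u$ and $v\in\K(U)$, define
\[
E_d(u)=\sum_{2j\le d}(1+|\nabla w|)^{d-2j}\sigma_j(B),\qquad e_d(v)=\sum_{2j\le d}(1+|\nabla v|)^{d-2j}\sigma_j(W_v).
\]
Both increase with $d$. We have $E_{2j-1}^2\le E_{2j}E_{2j-2}$, and likewise for $e_d$.

We call an admissible $u$ \emph{normalized in $U$} if $u\le1$ and $u|P|\le\frac12$ in $U$. By Lemma \ref{harnack} this holds whenever $\int_Uu$ is small. Our theorems are unchanged when all functions are multiplied by one positive constant. So, once $U$ and a limit $u$ are fixed, we may assume that every admissible sequence converging to $u$ is normalized in $U$ from some index on. We do this without further comment.

\begin{lemma}\label{dom}
If $u$ is normalized in $U$, then $u\in\K(U)$ and $e_{2k}(u)+u^kE_{2k}(u)\le C\sigma_k(W_u)$ in $U$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{dom}]
By \eqref{linear},
\begin{equation}\label{WB}
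W_u=uB+\tfrac u2|\nabla w|^2g+(g-uP),\qquad \tfrac12g\le g-uP\le\tfrac32g .
\end{equation}
Hence $W_u\ge u\big(B+\frac12(1+|\nabla w|^2)g\big)$ and $W_u-\frac12(1+|\nabla u|^2)g\in\Gamma_k$. Both bounds now follow from $\sigma_j(Z+tg)=\sum_{i\le j}\binom{n-i}{j-i}t^{j-i}\sigma_i(Z)$.
\end{proof}

Throughout, $\zeta$ is a fixed smooth nondecreasing function with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$.

\section{Divergence structure and integral estimates}

An \emph{expression of order at most $d$} in a function $v$ is a quantity $L(v)$ which in local coordinates is a finite sum of terms
\[
c(x,v)\,(Dv)^\nu M_j(D^2v),\qquad|\nu|+2j\le d .
\]
Here $c(x,t)$ is smooth for all real $t$, $\nu$ is a multi-index, and $M_j$ is a $j\times j$ minor, with $M_0=1$. Tensor valued expressions are defined by components.

By the formula for the minors of a sum, the class does not change if we add to $D^2v$ a matrix whose entries are polynomials of degree at most two in $Dv$. So it is independent of the coordinates, and we may use minors of $W_v$, or minors of $B$ when $v=w$. For $d\le2k-1$, Lemma \ref{alg} then gives, on compact sets,
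\begin{equation}\label{pointwise}
|L(v)|\le Ce_d(v)\quad(v\in\K(U)),\qquad|L(\log u)|\le CE_d(u)\quad(u\text{ admissible}).
\end{equation}
In the second bound the coefficients $c$ are assumed to depend on $x$ only.

We treat two cases together. In the case $\theta=1$, $w$ and $B$ are as in Section 2. In the case $\theta=0$, we take $w=v\in\K(U)$ and $B=W_v$. With $\sigma_j$ and $T_j$ evaluated at $B$, put
\[
N_l=|\nabla w|^{2l}\sigma_{k-l},\qquad X_l=|\nabla w|^{2l}T_{k-l-1}\nabla w,\qquad Q_{l+1}=X_l\cdot\nabla w,\qquad Q_0=0 .
\]
Thus $0\le Q_l\le CN_l$ and $Q_k=N_k$.

\begin{lemma}\label{divlemma}
For $0\le j,l\le k-1$ we have, in the sense of distributions,
\begin{align}
\dv T_j&=\theta\big[(n-2j)T_j\nabla w-(n-j)\sigma_j\nabla w\big]+r_j,\label{divT}\\
\dv X_l&=(k+l)N_l-2lQ_l\notag\\
&\quad+\theta\Big[(n-2k+l+1)Q_{l+1}-\frac{n-k+l+1}2N_{l+1}\Big]+R_l .\label{divX}
\end{align}
Here $r_0=0$ and, locally, $|r_j|\le C(1+|\nabla w|)\sigma_{j-1}$. Each $R_l$ is an expression in $w$ of order at most $2k-2$ whose coefficients depend on $x$ only.
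\end{lemma}

\begin{proof}[Proof of Lemma \ref{divlemma}]
The identities do not use the cone condition and are stable under $C^2$ convergence, so we may assume that $w$ is smooth. Differentiate $B$, use the Ricci identity, and express $\nabla^2w$ through $B$. The terms cubic in $\nabla w$ cancel, and in an orthonormal frame we obtain
\[
\nabla_aB_{cb}-\nabla_cB_{ab}=Z_{acb}-Z_{cab}+\ell_{acb},\qquad Z_{acb}=-\theta\big(w_aB_{cb}+(B\nabla w)_ag_{cb}\big),
\]
where $\ell$ is affine in $\nabla w$ with smooth coefficients. Insert this in
\[
(\dv T_j)_b=\frac1{(j-1)!}\delta^{a\,a_1\dots a_j}_{b\,b_1\dots b_j}\,\nabla_aB_{a_1b_1}\,B_{a_2b_2}\cdots B_{a_jb_j}.
\]
The tensor $Z$ contributes $-\theta[jT_j+(n-j)T_{j-1}B]\nabla w$, which is the main term of \eqref{divT}. The contribution $r_j$ of $\ell$ is a sum of minors of $B$ of size $j-1$ multiplied by affine functions of $\nabla w$. Lemma \ref{alg} bounds it.

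Now take $j=k-l-1$. Up to expressions of order at most $2k-2$, the three terms of $\dv X_l$ are
\begin{align*}
|\nabla w|^{2l}\dv T_j\cdot\nabla w&\equiv\theta\big[(n-2j)Q_{l+1}-(n-j)N_{l+1}\big],\\
|\nabla w|^{2l}T_j:\nabla^2w&\equiv(k-l)N_l-\theta Q_{l+1}+\tfrac\theta2(n-j)N_{l+1},\\
2l|\nabla w|^{2l-2}T_j(\nabla w,\nabla^2w\nabla w)&\equiv2l(N_l-Q_l)-\theta lQ_{l+1}.
\end{align*}
Their sum gives \eqref{divX}.
\end{proof}

Take $\theta=1$ and $\beta=\alpha+2k$, and set $Y=\sum_{l<k}a_lX_l$ and $R=\sum_{l<k}a_lR_l$. By the choice of $a_l$, the terms $N_1,\dots,N_{k-1}$ cancel in $u^{-\beta}\dv(u^\beta Y)$. The coefficient of $Q_l$ is
\[
a_{l-1}\Big(\beta+n-2k+l-\frac{l(n-k+l)}{k+l}\Big)=c_l ,
\]
where for $l=k$ we use $N_k=Q_k$. Therefore
\begin{equation}\label{identity}
\Psi_k^\alpha(u)=ku^\alpha S_k(u)+\sum_{l=1}^kc_lu^\beta Q_l=\dv(u^\beta Y)-u^\beta R .
\end{equation}
Note that $u^\alpha S_k(u)=u^\beta N_0$, and that $\alpha>\alpha_*$ means $\beta>k-\frac n2$.

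\begin{lemma}\label{energy}
Let $K\subset U\Subset M$, with $K$ compact.
\begin{itemize}
\item[(a)] $\int_Ke_{2k}(v)\le C$ for all $v\in\K(U)$. In particular $\capa(K,U)<\infty$.
\item[(b)] If $0\le d\le2k$ and $\beta>\frac{d-n}2$, then $\int_Ku^\beta E_d(u)\le C$ for all admissible $u$ with $\Lambda^{-1}\le\int_Uu\le\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{energy}]
We begin with (b). The case $d=0$ is Lemma \ref{harnack}. An odd $d$ follows from the cases $d\pm1$, with weights $\beta\pm\frac12$, by the Cauchy--Schwarz inequality. Since $\Gamma_k\subset\Gamma_{k-1}$, induction on $k$ leaves only $d=2k$. For a cut-off function $0\le\eta\in C_c^\infty(U)$ write
\[
[f]=\int\eta^2u^\beta f,\qquad\mathcal R=\int u^\beta\big(\eta|\nabla\eta|E_{2k-1}+\eta^2E_{2k-2}\big).
\]
We have $E_{2k}\le C(\sum_lN_l+E_{2k-2})$, and the induction hypothesis gives $\mathcal R\le\ep[E_{2k}]+C_\ep$. So it suffices to prove
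\begin{equation}\label{goal}
[N_l]\le C\mathcal R,\qquad0\le l\le k .
\end{equation}
\begin{itemize}
\item Suppose $k\le\frac n2$. All $c_l$ are positive, so testing \eqref{identity} with $\eta^2$ bounds $[N_0]$ and every $[Q_l]$ by $C\mathcal R$. Testing \eqref{divX} with $\eta^2u^\beta$ then gives $[N_{l+1}]\le C([N_l]+\mathcal R)$, and \eqref{goal} follows.
\item Suppose $k>\frac n2$. By \eqref{Tbound},
\[
(k+l)N_l-2lQ_l\ge\frac{(2k-n)(k-l)}nN_l,\qquad0\le l\le k-1 .
\]
Test \eqref{divX} with $\eta^2u^\beta$. For $l=k-1$ we get $(\beta-k+\frac n2)[N_k]\le C\mathcal R$. For every $l$ we get $[N_l]\le C([N_{l+1}]+\mathcal R)$. Again \eqref{goal} follows.
\end{itemize}

For (a) we use the same induction with $\theta=0$, with $e_d$ in place of $E_d$ and with no weight. Testing \eqref{divX} with $\eta^2$ and with $\eta^2v$ gives
\[
[N_l]\le C([Q_l]+\mathcal R),\qquad[Q_{l+1}]\le C([N_l]+\mathcal R),\qquad0\le l\le k-1 .
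\]
Since $Q_0=0$ and $Q_k=N_k$, this proves \eqref{goal}.
\end{proof}

\section{Weak continuity of the corrected operator}

We first show that the Euler--Lagrange operator of an expression is an expression of no higher order. The proof is the classical construction of the Poincar\'e--Cartan form \cite[Chapter 1]{BGG}, together with a count of weights.

\begin{lemma}\label{EL}
Let $L$ be a scalar expression of order at most $d$ whose coefficients vanish for $x$ outside a compact set $K$. There is an expression $L'$ with the same two properties such that, for $v,h\in C^2$,
\[
\int\big(L(v+h)-L(v)\big)=\int_0^1\!\!\int h\,L'(v+sh)\,dV\,ds .
\]
The coefficients of $L'$ are linear in those of $L$ and their derivatives up to order two.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{EL}]
By a partition of unity we work in one chart. On the space of $(x,t,p)$ let $\vartheta=dt-\sum p_idx_i$, and let $\iota_v(x)=(x,v,Dv)$. Give weight $-1$ to $dx_i$, weight $1$ to $p_i$ and $dp_i$, and weight $0$ to $\vartheta$ and to functions of $(x,t)$. The densities $L(v)\,dV$ of order at most $d$ are exactly the forms $\iota_v^*\omega$, where $\omega$ is an $n$-form in $dx,dp$ that is polynomial in $p$ and has weight at most $d-n$. Exterior differentiation does not raise the weight, because
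\[
dc=\sum(c_{x_i}+c_tp_i)\,dx_i+c_t\vartheta,\qquad d\vartheta=\sum dx_i\wedge dp_i .
\]
Multiplication by the symplectic form $d\vartheta$ is an isomorphism from $\Lambda^{n-1}\mathbb R^{2n}$ to $\Lambda^{n+1}\mathbb R^{2n}$, and it preserves weights. So there is an $(n-1)$-form $\xi$ in $dx,dp$, of weight at most $d-n$, with $d\omega+d\vartheta\wedge\xi\equiv0$ modulo $\vartheta$. Hence
\[
d(\omega+\vartheta\wedge\xi)=\vartheta\wedge\omega',
\]
where $\omega'$ is an $n$-form in $dx,dp$ of weight at most $d-n$. Define $L'(v)\,dV=\iota_v^*\omega'$. We have $\iota_v^*\vartheta=0$, and the map $(s,x)\mapsto\iota_{v+sh}(x)$ pulls $\vartheta$ back to $h\,ds$. Stokes' theorem finishes the proof.
\end{proof}

\begin{lemma}\label{sub}
There is $\gamma=\gamma(k)>0$ with the following property. Let $K\subset U$ be compact and let $v_1,v_2,v_3\in\K(U)$. Put
\[
h=v_1-v_2,\qquad\bar v=\tfrac13(v_1+v_2+v_3),\qquad G=1+\sum_i|\nabla v_i|,\qquad\sigma_j=\sigma_j(W_{\bar v}).
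\]
Then
\begin{align}
\int_KG^{2k-2j}\sigma_j&\le C,&&0\le j\le k,\label{mixed}\\
\int_K|h|\,G^{2k-2j-1}\sigma_j&\le C\|h\|_{L^1(U)}^\gamma,&&0\le j\le k-1 .\label{small}
\end{align}
Consequently, if $L$ has order at most $2k-1$ and is supported in $K$, then
\begin{equation}\label{subcont}
\Big|\int\big(L(v_1)-L(v_2)\big)\Big|\le C\|L\|\,\|h\|_{L^1(U)}^\gamma,
\end{equation}
where $\|L\|$ is the $C^2$ norm of the coefficients on $K\times[-1,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sub}]
The functions $z_i=\frac12(\bar v+v_i)$ belong to $\K(U)$. They satisfy $|\nabla v_i|\le2|\nabla z_i|+|\nabla\bar v|$ and $\sigma_j\le2^j\sigma_j(W_{z_i})$. So \eqref{mixed} follows from Lemma \ref{energy}(a) applied to $\bar v$ and the $z_i$.

We prove \eqref{small} for all $K$ by induction on $j$, decreasing $\gamma$ at each step. Let $q=2k-2j\ge2$. By H\"older's inequality, \eqref{mixed} and $|h|\le2$,
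\[
\int_K|h|G^{q-1}\sigma_j\le C\Big(\int_Kh^2\sigma_j\Big)^{1/q}.
\]
This settles $j=0$. For $j\ge1$, take a cut-off function $\eta$ equal to $1$ on $K$, and integrate by parts using \eqref{divT} with $\theta=0$. With $\sigma_{-1}=0$,
\[
j\int\eta h^2\sigma_j=\int\eta h^2\,T_{j-1}(W_{\bar v}):(\nabla^2\bar v+g)\le C\int_{\supp\eta}|h|G^2(\sigma_{j-1}+\sigma_{j-2}).
\]
The induction hypothesis bounds the right side by a positive power of $\|h\|_{L^1(U)}$.

Finally, every convex combination $v$ of the $v_i$ satisfies $1+|\nabla v|\le G$ and $\sigma_j(W_v)\le3^j\sigma_j$. So \eqref{subcont} follows from Lemma \ref{EL}, \eqref{pointwise} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
First let $u,v$ be admissible. We may assume that they are normalized in $U$ and that $\|\eta\|_{C^3}=1$. By \eqref{identity},
\[
\int\eta\Psi_k^\alpha(u)=\int u^\beta L(\log u),\qquad L=-Y\cdot\nabla\eta-\eta R,
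\]
and $L$ has order at most $2k-1$. Since $\beta-\frac14>\frac{2k-1-n}2$, Lemma \ref{energy}(b) and \eqref{pointwise} give
\[
\int\big(1-\zeta(u/\ep)\big)u^\beta|L(\log u)|\le C\ep^{1/4},\qquad0<\ep\le1 .
\]
We have $D^2\log u=u^{-1}D^2u-u^{-2}Du\otimes Du$. So $\zeta(u/\ep)u^\beta L(\log u)$ is an expression in $u$ of order at most $2k-1$, with norm at most $C\ep^{-N}$ for some $N=N(n,k,\alpha)$. By \eqref{subcont},
\[
\Big|\int\eta\big(\Psi_k^\alpha(u)-\Psi_k^\alpha(v)\big)\Big|\le C\ep^{1/4}+C\ep^{-N}\|u-v\|_{L^1(U)}^\gamma .
\]
Optimizing in $\ep$ gives \eqref{rate}, with a smaller $\gamma$. By density, $\Psi_k^\alpha$ and the estimate extend to $\Phi^k(M)$.

If $k\le\frac n2$, all $c_l$ are nonnegative, so the distributions $\Psi_k^\alpha(u)$ are nonnegative. They are therefore Radon measures, and their convergence as distributions implies weak convergence. Lemma \ref{harnack} completes the proof.
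\end{proof}

\section{Convergence in capacity}

For $U\Subset M$ and $\eta\in C_c^\infty(U)$, define on $\K(U)$ the energy
\[
J(v)=\int\eta^2\,T_{k-1}(W_v)(\nabla v,\nabla v).
\]
By Lemma \ref{energy}(a), $0\le J\le C$. We show that $J$ is convex up to a small error, and that the gain in convexity controls the capacity. The Cauchy--Schwarz iteration in Step 2 is borrowed from the complex case \cite{Bl,BBGZ}.

\begin{lemma}\label{convex}
Let $v_1,v_2,y\in\K(U)$, $h=v_1-v_2$ and $z=\frac12(v_1+v_2)$. With $\gamma$ from Lemma \ref{sub}, put
\[
\ep=\|h\|_{L^1(U)}^\gamma,\qquad I=\int\eta^2\,T_{k-1}(W_z)(\nabla h,\nabla h).
\]
There are $c,C>0$, independent of $v_1,v_2,y$, such that
\begin{gather}
J(v_1)+J(v_2)-2J(z)\ge cI-C\ep,\label{conv1}\\
\int\eta^2h^2\sigma_k(W_y)\le C(I+\ep)^{2^{1-2k}}.\label{conv2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{convex}]
Every error $O(\ep)$ below comes from Lemma \ref{sub} with $v_3=y$.

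\emph{Step 1: proof of \eqref{conv1}.} Let $v$ lie on the segment from $v_1$ to $v_2$, and let $T=T_{k-1}(W_v)$. The case $\theta=l=0$ of \eqref{divX} reads
\begin{equation}\label{l0}
\dv(T\nabla v)=k\sigma_k(W_v)+R_0(v).
\end{equation}
Testing it with $\eta^2v$ gives
\[
J(v)=-kF(v)+\int L(v),\qquad F(v)=\int\eta^2v\,\sigma_k(W_v),
\]
where $L$ has order at most $2k-1$. By \eqref{subcont}, $\int L(v)$ varies by $O(\ep)$ on the segment.

Let $\phi\in C^2$ be supported in $\supp\eta$. By \eqref{l0}, the integral of $k\sigma_k(W_{v+s\phi})+R_0(v+s\phi)$ against a cut-off function equal to $1$ near $\supp\eta$ does not depend on $s$. Differentiating in $s$ and using Lemma \ref{EL}, we get
\[
\int T:\nabla^2\phi=\int\phi\,L_1(v)
\]
for an expression $L_1$ of order at most $2k-2$. Take $\phi=fh$ with $f=\eta^2v$, and integrate the cross term by parts:
\begin{align*}
\int f\,T:\nabla^2h&=\int h\big(T:\nabla^2f+2\dv T\cdot\nabla f+fL_1(v)\big)\\
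&=k\int\eta^2h\,\sigma_k(W_v)+O(\ep).
\end{align*}
For $|t|\le1$ put $z_t=z+\frac t2h$ and $q(t)=-\int\eta^2h\,\sigma_k(W_{z_t})$. The last formula and one more integration by parts give
\begin{gather*}
-\frac d{dt}F(z_t)=\frac{k+1}2q(t)+O(\ep),\\
q'(t)=\frac12\int\eta^2\,T_{k-1}(W_{z_t})(\nabla h,\nabla h)+O(\ep).
\end{gather*}
Consequently
\[
J(v_1)+J(v_2)-2J(z)=\frac{k(k+1)}2\int_{-1}^1(1-|t|)q'(t)\,dt+O(\ep).
\]
Since $W_{z_t}-(1-|t|)W_z\in\Gamma_k$, we have $T_{k-1}(W_{z_t})\ge(1-|t|)^{k-1}T_{k-1}(W_z)$. This proves \eqref{conv1}.

\emph{Step 2: proof of \eqref{conv2}.} For $0\le i\le k-1$, let $T^{(i)}\ge0$ be the polarization of $T_{k-1}$ with $i$ arguments $W_y$ and $k-1-i$ arguments $W_z$. It is a fixed linear combination of tensors $T_{k-1}(W_{ty+(1-t)z})$ with $0\le t\le1$. So, in the notation of Lemma \ref{sub}, $|T^{(i)}|\le C\sigma_{k-1}$ and $|\dv T^{(i)}|\le CG\sigma_{k-2}$. Put
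\[
I_i=\int\eta^2\,T^{(i)}(\nabla h,\nabla h),\qquad H_{i+1}=\int\eta^2h^2\,T^{(i)}:W_y .
\]
Integration by parts, the Cauchy--Schwarz inequality and \eqref{mixed} give
\[
H_{i+1}=-2\int\eta^2h\,T^{(i)}(\nabla h,\nabla y)+O(\ep)\le CI_i^{1/2}+C\ep .
\]
Since $\nabla^2h=W_{v_1}-W_{v_2}$, for $i\ge1$ we have
\[
|T^{(i)}:\nabla^2h|\le2T^{(i)}:W_z=2T^{(i-1)}:W_y .
\]
Hence, in the same way,
\[
I_i=-\int\eta^2h\,T^{(i)}:\nabla^2h+O(\ep)\le CH_i^{1/2}+C\ep .
\]
All these quantities are bounded, $I_0=I$, and $H_k=k\int\eta^2h^2\sigma_k(W_y)$. Iteration gives \eqref{conv2}.
\end{proof}

Fix $u\in\Phi^k(M)$, scaled as agreed in Section 2. Let $\bar J(u)$ be the infimum of $\liminf J(u_m)$ over all admissible sequences $u_m\to u$ in $L^1_{loc}(M)$. By a diagonal argument, some such sequence satisfies $J(u_m)\to\bar J(u)$. We call these sequences \emph{minimizing}.

\begin{lemma}\label{recovery}
Every minimizing sequence converges to $u$ in capacity in the interior of $\{\eta=1\}$. Moreover, every $u\in\Phi^k(M)$ is the limit in capacity, on all of $M$, of a sequence of admissible functions.
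\end{lemma}

\begin{proof}[Proof of Lemma \ref{recovery}]
Let $u_m$ be minimizing. The midpoints $\frac12(u_m+u_{m'})$ are admissible and converge to $u$ as $m,m'\to\infty$. So the lower limit of their energies is at least $\bar J(u)$. By \eqref{conv1}, the quantity $I$ for the pair $u_m,u_{m'}$ tends to zero.

Let $K'\subset U'\subset\{\eta=1\}$ with $K'$ compact and $U'$ open. Choose $\eta'\in C_c^\infty(U')$ with $0\le\eta'\le1$ and $\eta'=1$ on $K'$. Replacing $\eta$ by $\eta'$ does not increase $I$, so \eqref{conv2} in $U'$ gives
\[
\sup_{y\in\K(U')}\int_{K'}(u_m-u_{m'})^2\sigma_k(W_y)\to0\qquad(m,m'\to\infty).
\]
Let $m'\to\infty$ for each fixed $y$, and apply Chebyshev's inequality. This proves the first claim.

The capacity of a set does not decrease when $U$ shrinks. So it suffices to test convergence in capacity on a countable family of pairs $(K',U')$, made of finite unions of balls. The second claim follows by exhausting $M$ and taking a diagonal sequence.
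\end{proof}

The next lemma shows that the gradient terms of order $2k$ can only have excess mass in the limit, and that the excess is located where $u_m$ stays away from $u$. From now on $X_l$ and $Q_l$ refer to the case $\theta=1$.

\begin{lemma}\label{defect}
Let $u\in\Phi^k(M)$, and let $u_m,\phi_m$ be admissible and normalized in $U$. Suppose that $u_m\to u$ locally in measure and $\phi_m\to u$ in capacity. Let $\tau$ be one of the operators
\[
u\mapsto u^\beta Q_l\quad\big(1\le l\le k,\ \beta>k-\tfrac n2\big),\qquad u\mapsto\tau_0(u):=T_{k-1}(W_u)(\nabla u,\nabla u).
\]
For $0\le\eta\in C_c^\infty(U)$ put $\Delta_m=\int\eta\,(\tau(u_m)-\tau(\phi_m))$. Then $\liminf\Delta_m\ge0$. Moreover, $\Delta_m\to0$ if and only if
\begin{equation}\label{far}
\int_{\{|u_m-u|>\delta\}}\eta\,\tau(u_m)\to0\qquad\text{for every }\delta>0 .
\end{equation}
Condition \eqref{far} holds if $u_m\to u$ in capacity.
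\end{lemma}

\begin{proof}[Proof of Lemma \ref{defect}]
Let $0\le\chi_\delta\le1$ be smooth, equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. The first two assertions follow at once from
\begin{equation}\label{formula}
\lim_{\delta\to0}\limsup_{m\to\infty}\Big|\Delta_m-\int\eta\,\big(1-\chi_\delta(u_m-u)\big)\tau(u_m)\Big|=0 ,
\end{equation}
which we prove in two steps.

\emph{Step 1.} Suppose that $\tau(v)=X(v)\cdot\nabla v$, where $X$ is a vector valued expression of order at most $2k-1$. Suppose also that, on $\supp\eta$ and for all normalized admissible $v$,
\begin{equation}\label{hyp}
0\le\tau(v)\le C\sigma_k(W_v),\qquad|\dv X(v)|\le C\sigma_k(W_v).
\end{equation}
By the first bound, convergence in capacity implies \eqref{far}. In particular
\begin{equation}\label{phifar}
\int\eta\,\big(1-\chi_\delta(\phi_m-u)\big)\tau(\phi_m)\to0 .
\end{equation}
Let $\Xi(t)=\int_0^t\chi_\delta$, so that $|\Xi|\le2\delta$. For any smooth function $\phi$,
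\begin{align*}
\int\eta\,\chi_\delta(v-\phi)\tau(v)={}&\int\big[\eta\,\chi_\delta(v-\phi)X\cdot\nabla\phi-\Xi(v-\phi)X\cdot\nabla\eta\big]\\
&-\int\eta\,\Xi(v-\phi)\dv X .
\end{align*}
The bracket is an expression in $v$ of order at most $2k-1$. By \eqref{hyp} and Lemma \ref{energy}(a), the last integral is at most $C\delta$ in absolute value, with $C$ independent of $\phi$ and $\delta$. So \eqref{subcont} gives
\[
\limsup_{m\to\infty}\Big|\int\eta\,\big[\chi_\delta(u_m-\phi)\tau(u_m)-\chi_\delta(\phi_m-\phi)\tau(\phi_m)\big]\Big|\le C\delta .
\]
Replacing $\phi$ by $u$ changes this integral by at most
\[
C\|\chi_\delta'\|_\infty\sup_{y\in\K(U)}\int\eta\,|\phi-u|\,\sigma_k(W_y).
\]
For fixed $\delta$ this is arbitrarily small if $\phi$ is a smooth uniform approximation of some $\phi_i$ with $i$ large. So the estimate holds with $\phi=u$. Together with \eqref{phifar}, it gives \eqref{formula}.

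\emph{Step 2.} By Lemmas \ref{dom} and \ref{divlemma}, Step 1 applies to $X(u)=T_{k-1}(W_u)\nabla u$, which gives $\tau_0$. For each $\ep>0$ it also applies to $X(u)=\zeta(u/\ep)u^{\beta-1}X_{l-1}$, which gives $\zeta(u/\ep)u^\beta Q_l$. Choose $k-\frac n2<\beta'<\beta$. By Lemma \ref{energy}(b), uniformly along both sequences,
\[
\int\eta\,\big(1-\zeta(u/\ep)\big)u^\beta Q_l\le C\ep^{\beta-\beta'}.
\]
Letting $\ep\to0$ proves \eqref{formula} and the last assertion for $u^\beta Q_l$.
\end{proof}

\section{Weak continuity for $n<2k$ and the criterion for $n\ge2k$}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta=\alpha+2k>k-\frac n2$. The proof has four steps.

\emph{Step 1: the measure.} By Lemma \ref{recovery}, choose admissible $\phi_m\to u$ in capacity. Let $u_m$ be any admissible sequence converging to $u$ locally in measure. By \eqref{identity} and Theorem \ref{holder}, for $0\le\eta\in C_c^\infty(M)$,
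\begin{equation}\label{balance}
k\int\eta\,\big(u_m^\alpha S_k(u_m)-\phi_m^\alpha S_k(\phi_m)\big)=-\sum_{l=1}^kc_l\Delta_m^{(l)}+o(1),
\end{equation}
where $\Delta_m^{(l)}$ is the quantity in Lemma \ref{defect} for $u^\beta Q_l$. If $u_m\to u$ in capacity, the right side tends to zero. Applying this to pairs of subsequences shows that $\int\eta\,\phi_m^\alpha S_k(\phi_m)$ converges, and that the limit does not depend on the choice of $\phi_m$. The masses are locally bounded by Lemma \ref{energy}(b). So we may define
\[
\mu_k^\alpha[u]=\lim_{m\to\infty}\phi_m^\alpha S_k(\phi_m)\,dV .
\]
For admissible $u$, the constant sequence gives $\mu_k^\alpha[u]=u^\alpha S_k(u)\,dV$. The properties in the theorem force this definition, which proves uniqueness.

Now let $u_m\in\Phi^k(M)$ converge to $u$ locally in measure. The measures $\mu_k^\alpha[u_m]$ have locally bounded mass by Lemmas \ref{harnack} and \ref{energy}. A diagonal choice gives admissible $\tilde u_m$ such that $\tilde u_m-u_m\to0$ in capacity and $\mu_k^\alpha[\tilde u_m]-\mu_k^\alpha[u_m]\to0$ weakly. So we may assume from now on that the $u_m$ are admissible. We have just seen that convergence in capacity then implies $\mu_k^\alpha[u_m]\to\mu_k^\alpha[u]$, for every $k$.

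\emph{Step 2: the case $n<2k$.} By Lemmas \ref{dom} and \ref{energy}(a), the $u_m$ are bounded in $W^{1,2k}_{loc}$. By Morrey's embedding they converge locally uniformly, and hence in capacity. Step 1 gives the weak convergence.

\emph{Step 3: semicontinuity for $n\ge2k$.} Here every $c_l$ is positive, and $\liminf\Delta_m^{(l)}\ge0$ by Lemma \ref{defect}. So \eqref{balance} gives \eqref{usc} for smooth $\eta$. The mass bound extends it to continuous $\eta$.

\emph{Step 4: necessity for $n\ge2k$.} Suppose that $\mu_k^\alpha[u_m]\to\mu_k^\alpha[u]$. Fix $U\Subset M$, $\eta\in C_c^\infty(U)$ and $\delta>0$, and let $O_m=\{|u_m-u|>\delta\}$. Use \eqref{balance} with the test function $\eta^2$. By the signs noted in Step 3, each $\Delta_m^{(l)}$ tends to zero. Lemma \ref{defect} gives
\[
\int_{O_m}\eta^2u_m^\beta Q_l(u_m)\to0,\qquad1\le l\le k .
\]
The same holds with $k+1$ in place of $\beta$. Indeed, $t^{k+1}\le\ep t^k+C_\ep t^\beta$ on $(0,1]$, and $\int\eta^2u_m^kQ_l(u_m)$ is bounded by Lemma \ref{energy}(b).

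For a normalized admissible $u$, \eqref{WB} gives $W_u\le uB+tg$ with $t=\frac u2|\nabla w|^2+2$. We expand
\[
T_{k-1}(uB+tg)=\sum_{l=1}^k\binom{n-k+l-1}{l-1}t^{l-1}u^{k-l}T_{k-l}(B)
\]
and use $\sigma_j(uB)\le\sigma_j(W_u)$. This gives
\[
\tau_0(u)\le C\sum_{l=1}^ku^{k+1}Q_l+Ce_{2k-2}(u).
\]
For the last term, apply \eqref{small} to the pair $u_m,u_{m'}$ and let $m'\to\infty$. We get
\[
\int_{O_m}\eta^2e_{2k-2}(u_m)\le\frac1\delta\int\eta^2|u_m-u|\,e_{2k-1}(u_m)\le\frac C\delta\|u_m-u\|_{L^1(U)}^\gamma\to0 .
\]
So \eqref{far} holds for $\tau_0$, and Lemma \ref{defect} gives $J(u_m)-J(\phi_m)\to0$.

Apply the first assertion of Lemma \ref{defect} to $\tau_0$ and a minimizing sequence. It shows that $\limsup J(\phi_m)\le\bar J(u)$. Hence $\phi_m$ is minimizing, and so is $u_m$. By Lemma \ref{recovery}, $u_m\to u$ in capacity in the interior of $\{\eta=1\}$. Since $U$ and $\eta$ are arbitrary, the proof is complete.
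\end{proof}

\section{Counterexamples}

Put $\kappa=\frac{n-k}k$. We use the formula
\begin{equation}\label{radial}
\sigma_j(a,b,\dots,b)=\binom{n-1}{j-1}b^{j-1}\Big(a+\frac{n-j}jb\Big).
\end{equation}
It shows that $(a,b,\dots,b)\in\Gamma_k$ whenever $b\ge0$ and $a+\kappa b\ge0$.

\begin{proof}[Proof of Theorem \ref{counter}]
We perturb $u$ by many narrow wells of fixed depth, one in each of about $\rho^{-n}$ balls of radius $\rho$. All constants are independent of the small parameter $\rho$. The hypothesis $k\le\frac n2$ means $\kappa\ge1$.

\emph{Step 1: one well.} For $0<s\le\rho/4$, define $\varphi$ by $\varphi(r)=0$ for $r\ge\rho$ and
\[
\varphi'(r)=\rho^{\kappa+1}r^{-\kappa}\zeta(r/s)\big(1-\zeta(r/\rho)\big).
\]
The integral of $\varphi'$ is $O(\rho^2)$ when $s=\rho/4$. It tends to infinity as $s\to0$, because $\kappa\ge1$. So we can choose $s$ with $\varphi(0)=-1$. Put $\lambda=\rho^{\kappa+1}s^{1-\kappa}$. Integrating $\varphi'$ over $[s,2s]$ and over $[s/2,s]$ gives
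\[
2^{-\kappa}\lambda\le|\varphi(s)|\le1,\qquad1-|\varphi(s)|\le2^\kappa\lambda .
\]
With $\delta_0=(1+4^\kappa)^{-1}$, these bounds and the definition of $\varphi$ yield
\begin{equation}\label{well}
\varphi\le-\delta_0\ \text{ on }[0,s],\qquad0\le r\varphi'\le4^\kappa,\qquad\varphi''+\frac\kappa r\varphi'\ge-C .
\end{equation}
Also $\int_0^\rho|\varphi|r^{n-1}dr=\frac1n\int_0^\rho r^n\varphi'\,dr\le C\rho^{n+2}$.

\emph{Step 2: admissibility.} Since $S_k(u)\not\equiv0$, there are a small ball $U_0\Subset M$ and $c_0>0$ with $u^{-1}A(u)-c_0g\in\Gamma_k$ in $U_0$. Choose at least $c\rho^{-n}$ disjoint geodesic balls of radius $\rho$ in $U_0$. Let $\varphi_\rho=\varphi(r)$ in each of them, where $r$ is the distance to the center, and let $\varphi_\rho=0$ elsewhere. This is a smooth function with $\|\varphi_\rho\|_{L^1}\le C\rho^2$. Put $f=e^{\varphi_\rho}-1$.

In each ball,
\[
\nabla^2f=f''dr^2+\frac{f'}r(g-dr^2)+O(rf'),
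\]
and the error is bounded by \eqref{well}. For a small constant $c_1>0$, put $a=f''-c_1f'^2$ and $b=f'/r-c_1f'^2$. By \eqref{well} we have $b\ge0$ and
\[
a+\kappa b=e^\varphi\Big(\varphi''+\frac\kappa r\varphi'\Big)+e^\varphi\varphi'^2\big(1-c_1(1+\kappa)e^\varphi\big)\ge-C .
\]
Hence $\nabla^2f-c_1|\nabla f|^2g+Cg\in\Gamma_k$. Let $u_\rho=u+\ep f$. For small $\ep>0$, \eqref{linear} gives in $U_0$
\begin{align*}
u_\rho^{-1}A(u_\rho)&\ge u^{-1}A(u)+\ep\big[\nabla^2f-C(1+|\nabla f|+\ep|\nabla f|^2)g\big]\\
&\ge u^{-1}A(u)+\ep\big[\nabla^2f-c_1|\nabla f|^2g-C'g\big].
\end{align*}
So we can fix $\ep$, independently of $\rho$, such that $u_\rho$ is admissible and $(1-\ep_0)u\le u_\rho\le u$. Moreover $\|u_\rho-u\|_{L^1}\le C\rho^2$.

\emph{Step 3: the capacity of the wells.} Fix $U$ with $U_0\Subset U\Subset M$, and let $H=\varphi''dr^2+\frac{\varphi'}r(g-dr^2)$ in each ball. If $c_2>0$ is small, then $y=c_2\varphi_\rho$ satisfies $W_y\ge c_2H+\frac12g\in\Gamma_k$ in each ball, by \eqref{well}. So $y\in\K(U)$. On $\{r\le s\}$ we have $H\in\Gamma_k$. Since $k(\kappa+1)=n$, formula \eqref{radial} gives there
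\[
\sigma_k(H)=\frac1k\binom{n-1}{k-1}\rho^nr^{1-n}\frac d{dr}\big[\zeta(r/s)^k\big].
\]
Thus each set $\{r\le s\}$ contributes at least $c\rho^n$ to $\int\sigma_k(W_y)$. On these sets $u-u_\rho\ge\delta:=\ep(1-e^{-\delta_0})$. Summing over the balls,
\[
\capa\big(\overline{U_0}\cap\{|u_\rho-u|\ge\delta\},U\big)\ge c>0 .
\]
For any $\rho_m\to0$, the sequence $u_{\rho_m}$ therefore does not converge to $u$ in capacity. Theorem \ref{main} gives the conclusion.
\end{proof}

For $k=1$ on a Euclidean domain, the failure can be checked without Theorem \ref{main}. There $S_1(u)=\frac12\Delta u^2-\frac{n+2}2|\nabla u|^2$, so
\[
\int\big(S_1(u_\rho)-S_1(u)\big)=-\frac{n+2}2\ep^2\int|\nabla f|^2+O(\rho^2).
\]
Each well contributes at least $c\rho^n\int_s^{\rho/2}\varphi'\ge c\rho^n(\delta_0-C\rho^2)$ to $\int|\nabla f|^2$. Hence a fixed amount of mass is lost as $\rho\to0$.

\begin{proof}[Proof of Corollary \ref{class}]
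For $\alpha>\alpha_*$, use Theorem \ref{main} when $k>\frac n2$, and Theorem \ref{counter} with $u=1+|x|^2$ when $k\le\frac n2$. If $\alpha=\alpha_*$ and $k\in\{1,\frac n2\}$, then every $c_l$ in \eqref{Psi} vanishes. In that case $\Psi_k^{\alpha_*}(u)=ku^{\alpha_*}S_k(u)$, and Theorem \ref{holder} applies.

For the remaining cases assume $0\in\Omega$, and put
\[
u_{p,\ep}=(|x|^{2p}+\ep^{2p})^{1/p},\qquad p=1,2 .
\]
With $r=|x|$ and $t=r^{2p}/(r^{2p}+\ep^{2p})$, the eigenvalues of $B$ are
\[
2r^{-2}t(1-t)\,(2p-1,1,\dots,1).
\]
So these functions are admissible, and they converge uniformly to $|x|^2$ as $\ep\to0$.

If $\alpha<\alpha_*$, scaling shows that the integral of $u_{1,\ep}^\alpha S_k(u_{1,\ep})$ over $\{r<\ep\}$ equals $c\,\ep^{2(\alpha-\alpha_*)}$ with $c>0$. This is unbounded, so there is no weak limit.

If $\alpha=\alpha_*$, we use \eqref{radial}, $u_{p,\ep}=r^2t^{-1/p}$ and $dr/r=dt/(2pt(1-t))$. With $\xi_p=k+\frac{n-2k}{2p}>0$ we find
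\[
\int_{\mathbb R^n}u_{p,\ep}^{\alpha_*}S_k(u_{p,\ep})=c_{n,k}\,\xi_p\int_0^1t^{\xi_p-1}(1-t)^{k-1}dt=\frac{c_{n,k}\,(k-1)!}{\prod_{i=1}^{k-1}(\xi_p+i)}=:m_p ,
\]
where $c_{n,k}>0$. By scaling, the measures converge to $m_p$ times the Dirac mass at the origin. If $k\ne1$ and $k\ne\frac n2$, then $m_1\ne m_2$. So no weakly continuous extension exists at $|x|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge--Amp\`ere equations, \emph{Publ. Math. IH\'ES} 117 (2013), 179--245.

\bibitem{Bl} Z. B{\l}ocki, Uniqueness and stability for the complex Monge--Amp\`ere equation on compact K\"ahler manifolds, \emph{Indiana Univ. Math. J.} 52 (2003), 1697--1701.

\bibitem{BGG} R. Bryant, P. Griffiths and D. Grossman, \emph{Exterior Differential Systems and Euler--Lagrange Partial Differential Equations}, University of Chicago Press, 2003.

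\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature, \emph{Ann. of Math.} 155 (2002), 709--787.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{DTW} Q. Dai, N. S. Trudinger and X.-J. Wang, The mean curvature measure, \emph{J. Eur. Math. Soc.} 14 (2012), 779--800.

\bibitem{DWZ} Q. Dai, X.-J. Wang and B. Zhou, A potential theory for the $k$-curvature equation, \emph{Adv. Math.} 288 (2016), 791--824.

\bibitem{Ga} L. G\aa rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

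\bibitem{Go} M. d. M. Gonz\'alez, Singular sets of a class of locally conformally flat manifolds, \emph{Duke Math. J.} 129 (2005), 551--572.

\bibitem{GW} P. Guan and G. Wang, A fully nonlinear conformal flow on locally conformally flat manifolds, \emph{J. Reine Angew. Math.} 557 (2003), 219--238.

\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, Prescribing symmetric functions of the eigenvalues of the Ricci tensor, \emph{Ann. of Math.} 166 (2007), 475--531.

\bibitem{H} Z.-C. Han, Local pointwise estimates for solutions of the $\sigma_2$ curvature equation on 4-manifolds, \emph{Int. Math. Res. Not.} (2004), no. 79, 4269--4292.

\bibitem{LL} A. Li and Y. Y. Li, On some conformally invariant fully nonlinear equations, \emph{Comm. Pure Appl. Math.} 56 (2003), 1416--1464.

\bibitem{LN} Y. Y. Li and L. Nguyen, Existence and uniqueness of Green's functions to nonlinear Yamabe problems, arXiv:2001.00993.

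\bibitem{MW} X.-N. Ma and W. Wu, $\sigma_k$-Yamabe measure, arXiv:2407.17736. All references are to the arXiv text.

\bibitem{TW1} N. S. Trudinger and X.-J. Wang, Hessian measures I, \emph{Topol. Methods Nonlinear Anal.} 10 (1997), 225--239.

\bibitem{TW2} N. S. Trudinger and X.-J. Wang, Hessian measures II, \emph{Ann. of Math.} 150 (1999), 579--604.

\bibitem{TW3} N. S. Trudinger and X.-J. Wang, Hessian measures III, \emph{J. Funct. Anal.} 193 (2002), 1--23.

\bibitem{V} J. A. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, \emph{Duke Math. J.} 101 (2000), 283--316.

\bibitem{X1} Y. Xing, Continuity of the complex Monge--Amp\`ere operator, \emph{Proc. Amer. Math. Soc.} 124 (1996), 457--467.

\bibitem{X2} Y. Xing, Convergence in capacity, \emph{Ann. Inst. Fourier} 58 (2008), 1839--1861.

\end{thebibliography}

\end{document}
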